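\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\tr}{tr}

\title{The scaling limit of the Richardson model and the parity effect in ultrasmall superconducting grains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parity parameter of a superconducting grain is expected to be a universal function of the ratio between the bulk gap $\Delta$ and the level spacing $d$. We prove this for the reduced BCS model with equally spaced levels. When the cutoff is removed at fixed $\Delta/d$, the parity parameters and all spin gaps converge to continuous functions of $\Delta/d$, over the whole crossover. We also prove the two asymptotic laws of Matveev and Larkin, $\Delta_P\sim d/(2\ln(d/\Delta))$ for small grains and $\Delta_P=\Delta-d/2+o(d)$ for large grains.

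The proofs use the quadratic equations for the eigenvalues of the conserved charges. Subtracting the Fermi sea renormalizes these equations exactly, and their Cauchy kernel then gives bounds independent of the cutoff.
\end{abstract}

\tableofcontents

\section{Introduction}

Anderson argued in 1959 that a metallic grain ceases to be a BCS superconductor when its level spacing $d$ reaches the bulk gap $\Delta$ \cite{And}. Experiments on single aluminium grains later entered this regime \cite{BRT,vDR}. They are described by the reduced BCS Hamiltonian, which Richardson had diagonalized by a Bethe ansatz \cite{Ric63}. Mean-field theory predicts that pairing disappears at a critical value of $d/\Delta$ \cite{vD96}, but fluctuations are of order one there.

Matveev and Larkin \cite{ML} proposed to follow the crossover through the parity parameter $\Delta_P$, the excess energy of a grain with an odd number of electrons. By expanding a functional integral to Gaussian order they obtained
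\begin{equation}\label{ML}
\Delta_P\simeq\frac{d}{2\ln(d/\Delta)}\quad(d\gg\Delta),\qquad
\Delta_P\simeq\Delta-\frac d2\quad(d\ll\Delta),
\end{equation}
and they predicted a minimum of $\Delta_P/\Delta$ in between. Mastellone, Falci and Fazio \cite{MFF} diagonalized systems of up to $25$ levels. Their data collapsed on one curve, which led them to suggest that $\Delta_P/\Delta$ is a universal function of $d/\Delta$ throughout the crossover. Numerical solutions of Richardson's equations support this picture \cite{Sie}.

Universality asserts that a renormalized limit exists: the number of levels tends to infinity and the coupling tends to zero, with $\Delta/d$ fixed. The analytic results do not reach this limit. Perturbation theory \cite{ML,Sch} covers only $d\gg\Delta$. The large-size expansions of the exact solution \cite{Ric77,RSD,YBA} are formal expansions in $d/\Delta$. Theorems on the exactness of BCS theory, such as \cite{BT}, concern the bulk energy at fixed coupling. To our knowledge, neither the existence of the limit nor either law in \eqref{ML} has been proved.

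We prove all three statements for equally spaced levels at half filling. The Bethe roots are never used. We work with the quadratic equations for the eigenvalues of the conserved charges \cite{BaT,FESG,CDV16,Lin}, and combine them with the positivity of the ground state.

The paper is organized as follows. Section \ref{sec:model} introduces the model and Section \ref{sec:results} states the results. Section \ref{sec:ren} renormalizes the quadratic equations and derives uniform bounds. The limit is constructed in Section \ref{sec:limit}. Sections \ref{sec:small} and \ref{sec:large} treat small and large grains, and Section \ref{sec:concl} concludes. The appendices contain the estimates on the Cauchy kernel and the treatment of unpaired electrons.

\section{The Richardson model}\label{sec:model}

\subsection{Hamiltonian and observables}

We set $d=1$. For $\Omega$ levels $x_j=j-(\Omega+1)/2$ and a coupling $g=1/\beta>0$, the Hamiltonian is
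\[
H=\sum_{j=1}^\Omega x_j\big(c^\dagger_{j\uparrow}c_{j\uparrow}+c^\dagger_{j\downarrow}c_{j\downarrow}\big)-gB^\dagger B,
\qquad B=\sum_jb_j,\qquad b_j=c_{j\downarrow}c_{j\uparrow}.
\]
The bulk gap is $\Omega/(2\sinh\beta)$. The \emph{scaling limit} is therefore
\begin{equation}\label{scaling}
\Omega\to\infty,\qquad \Omega e^{-\beta}\to\Delta\in(0,\infty).
\end{equation}
Let $\E(N)$ be the ground state energy with $N$ electrons. The two parity parameters of \cite{ML} are
\begin{align*}
\Delta_P&=\E(\Omega)-\tfrac12\big[\E(\Omega-1)+\E(\Omega+1)\big]&&(\Omega\text{ odd}),\\
\tilde\Delta_P&=\tfrac12\big[\E(\Omega-1)+\E(\Omega+1)\big]-\E(\Omega)&&(\Omega\text{ even}).
\end{align*}
For even $\Omega=N$ and an integer $S\ge1$, the spin gap $\Delta_S$ is the lowest energy with total spin $S$ minus $\E(\Omega)$.

A singly occupied level is annihilated by $b_j$ and $b_j^\dagger$, and is called blocked. Put $\sigma_j=[b_j,b_j^\dagger]$. It equals $1$, $0$ or $-1$ on an empty, blocked or paired level. Then
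\[
H=\tilde H+\frac g2(\Omega-N),\qquad
\tilde H=-\sum_jx_j\sigma_j-gV,\qquad V=\tfrac12\big(B^\dagger B+BB^\dagger\big).
\]
The term linear in $N$ cancels from all three observables. We work with $\tilde H$, which makes sense for any list of levels.

\subsection{Symmetric systems}

Blocking the central levels leaves a hole in the spectrum. We therefore consider the \emph{symmetric system} of $L$ pairs in the $2L$ unblocked levels
\[
x_{\pm i}=\pm(i-1+a),\qquad i=1,\dots,L,\qquad a\ge\tfrac12,
\]
and parametrize its coupling by $\Delta=2Le^{-\beta}$. Throughout, $a$ stays in a bounded interval, on which constants $C$ may depend. They never depend on $L$.

In the basis of pair configurations, $\tilde H$ is irreducible and has nonpositive off-diagonal entries. It has a unique positive normalized ground state $\Psi$, with energy $e_L(a)$. The Fermi sea $\Psi_F$ is the configuration with all negative levels filled. Write
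\[
\nu_i=\langle\Psi,\sigma_i\Psi\rangle,\qquad q_i=\tfrac12(1-\nu_i),\qquad \N_L=\sum_{i=1}^Lq_i .
\]
Reflection combined with particle--hole conjugation gives $\nu_{-i}=-\nu_i$. For $i>0$, the number $q_i$ is thus the probability that level $i$ is filled, and also that level $-i$ is empty. So $\N_L$ is the mean number of excited pairs. The Hellmann--Feynman theorem gives
\begin{equation}\label{HF}
\partial_ae_L=-2L+4\N_L .
\end{equation}

\subsection{Eigenvalue-based equations}

Let $P_{ik}$ exchange the states of two unblocked levels. The charges
\[
h_i=\beta\sigma_i-\sum_{k\ne i}\frac{1-P_{ik}}{x_i-x_k}
\]
commute with each other and conserve the number of pairs \cite{CRS}. At fixed pair number, $\tilde H=-g\sum_ix_ih_i$ up to a constant. They satisfy the operator identity
\begin{equation}\label{quad}
h_i^2+\sum_{k\ne i}\frac{h_i-h_k}{x_i-x_k}=\beta^2,
\end{equation}
see \cite{CDV16,Lin}. This is the identity of \cite[Section 2.2]{CVD}, with $h_i=\beta(1-2R_i)$ and with the coupling there equal to $-1/\beta$.

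The ground state of a symmetric system is a joint eigenvector, $h_i\Psi=u_i\Psi$, with $u_{-i}=-u_i$. From now on indices run from $1$ to $L$ unless stated otherwise. Equation \eqref{quad} becomes
\begin{equation}\label{ueq}
u_i^2+c_iu_i+(\K u)_i=\beta^2,
\end{equation}
where
\[
(\K f)_i=\sum_{l\ne i}\frac{2x_lf_l}{x_l^2-x_i^2},\qquad
c_i=\frac1{x_i}+\sum_{l\ne i}\frac{2x_i}{x_i^2-x_l^2}.
\]
The difference of two solutions of the quadratic equations is annihilated by a diagonal matrix plus a Cauchy kernel \cite[Appendix A]{CVD}. We will use the inhomogeneous form of this fact to compare $u$ with approximate solutions.

\section{Overview of the results}\label{sec:results}

\begin{theorem}[Scaling limit]\label{thm1}
For every $a\ge\frac12$, the limit $\N(a,\Delta)=\lim_{L\to\infty}\N_L$ exists, locally uniformly in $\Delta\in(0,\infty)$. The functions
\[
F_S(\Delta)=4\int_{1/2}^{S+1/2}\N(a,\Delta)\,da,\qquad S=\tfrac12,1,\tfrac32,\dots,
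\]
are continuous and nondecreasing. In the scaling limit \eqref{scaling},
\[
\Delta_P\to F_{1/2}(\Delta),\qquad
\tilde\Delta_P\to\tfrac12+F_{1/2}(\Delta),\qquad
\Delta_S\to S^2+F_S(\Delta).
\]
\end{theorem}

\begin{theorem}[Asymptotics]\label{thm2}
For each fixed $S$,
\begin{align*}
F_S(\Delta)&=\frac{S}{\ln(1/\Delta)}+O\Big(\frac1{\ln^2\Delta}\Big)&&(\Delta\to0),\\
F_S(\Delta)&=2S\Delta-2S^2+o(1)&&(\Delta\to\infty).
\end{align*}
\end{theorem}

With the level spacing restored, the limit of $\Delta_P$ is $d\,F_{1/2}(\Delta/d)$, and the case $S=\frac12$ of Theorem \ref{thm2} is \eqref{ML}. For large grains we also obtain $\tilde\Delta_P=\Delta+o(d)$, as predicted in \cite{ML}, and the triplet gap $\Delta_1=2\Delta-d+o(d)$.

Two qualitative statements follow. First, $F_{1/2}$ is positive everywhere, so the parity effect does not vanish at any finite $d/\Delta$. Second, the continuous function $F_{1/2}(\Delta)/\Delta$ diverges as $\Delta\to0$ and tends to $1$ from below as $\Delta\to\infty$. It therefore has the minimum predicted in \cite{ML}.

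The observables are reduced to symmetric systems by the following lemma, proved in Appendix \ref{app:red}.

\begin{lemma}\label{lem:red}
Put $F_{S,L}=4\int_{1/2}^{S+1/2}\N_L\,da$, taken at the coupling $g$. In the limit \eqref{scaling}, up to errors $O(g)$,
\[
\Delta_P=F_{1/2,(\Omega-1)/2},\qquad
\tilde\Delta_P=\tfrac12+F_{1/2,\Omega/2},\qquad
\Delta_S=S^2+F_{S,\Omega/2-S}.
\]
\end{lemma}

\section{Renormalized equations}\label{sec:ren}

\subsection{Monotonicity of the ground state}

\begin{lemma}\label{lem:mono}
\begin{enumerate}
\item[(i)] The largest amplitude of $\Psi$ is that of the Fermi sea, and $0\le\nu_1\le\dots\le\nu_L\le1$.
\item[(ii)] $\partial_\beta u_i=\nu_i$, and $0\le u_1\le\dots\le u_L$.
\item[(iii)] $\N_L$ is a nondecreasing function of $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take two levels $x_i<x_k$ of either sign, and let $\mathcal C$ be the set of configurations with $i$ filled and $k$ empty. The vector $\chi=\Psi-P_{ik}\Psi$ is odd under $P_{ik}$. Subtracting the eigenvalue equations at $I$ and $P_{ik}I$ gives
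\[
(\tilde H_{\mathcal C}+g-e_L)\chi=2(x_k-x_i)P_{ik}\Psi\quad\text{on }\mathcal C,
\]
where $\tilde H_{\mathcal C}\ge e_L$ is the compression of $\tilde H$. The matrix on the left is positive definite with nonpositive off-diagonal entries, so its inverse has nonnegative entries. Hence $\chi\ge0$ on $\mathcal C$: moving a pair down does not decrease the amplitude. Both claims follow, using $\nu_{-1}=-\nu_1$.

(ii) The first relation is the Hellmann--Feynman theorem for $h_i$. As $\beta\to0$, the vector $\Psi$ tends to the constant vector, so $u_i\to0$. Now integrate (i) in $\beta$.

(iii) The operator
\[
\sum_{i>0}h_i=\beta\sum_{i>0}\sigma_i-\sum_{i>0>k}\frac{1-P_{ik}}{x_i-x_k}
\]
has nonnegative off-diagonal entries. The positive eigenvector $\Psi$ therefore belongs to its largest eigenvalue, which is convex in $\beta$. The derivative of this eigenvalue is $L-2\N_L$.
\end{proof}

\subsection{Subtracting the Fermi sea}

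Define
\[
A_i=\sum_l\frac1{x_i+x_l},\qquad \rho_i=\sum_l\frac1{(x_i+x_l)^2},\qquad
U_i=\langle\Psi_F,h_i\Psi_F\rangle=\beta-A_i ,
\]
and put $w_i=u_i-U_i$. The vector $(h_i-U_i)\Psi_F$ has nonnegative entries. Pairing it with $\Psi$ shows that $w_i\ge0$.

The sequence $U$ almost solves \eqref{ueq}. Indeed,
\[
\sum_{l\ne i}\frac{U_i-U_l}{x_i-x_l}=\sum_k\frac{A_k}{x_i+x_k}-\rho_i,\qquad
\sum_l\frac{U_i+U_l}{x_i+x_l}=2\beta A_i-A_i^2-\sum_l\frac{A_l}{x_i+x_l},
\]
so that $U_i^2+c_iU_i+(\K U)_i=\beta^2-\rho_i$. Subtract this from \eqref{ueq}, and then differentiate using $\partial_\beta w_i=-2q_i$. With $m_i=2U_i+c_i$ we obtain
\begin{align}
(m_i+w_i)w_i+(\K w)_i&=\rho_i,\label{weq}\\
(m_i+2w_i)q_i+(\K q)_i&=w_i.\label{qeq}
\end{align}
The bare coupling now enters only through $m_i$. Comparison with harmonic sums gives
\begin{equation}\label{coef}
c_i=\varepsilon_i+O(x_i^{-1}),\qquad U_i=\ln(x_i/\Delta)+O(1),\qquad
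\rho_i=x_i^{-1}+O(x_i^{-2}+L^{-1}).
\end{equation}
Here the band-edge term $\varepsilon_i=\sum_{j=L-i+1}^{L+i-1}1/j$ is nonnegative. It is at most $Cx_i/L$ for $i\le L/2$, and at most $C\ln 2L$ for all $i$. In particular
\[
c_i\ge-C/x_i,\qquad m_i\ge2\ln(x_i/\Delta)-C,\qquad 0<\rho_i\le C/x_i .
\]
For fixed $i$, the quantity $m_i+2\ln\Delta$ is independent of $\beta$ and converges as $L\to\infty$.

\subsection{Properties of the Cauchy kernel}

Call a positive function $\omega$ on $[\frac12,\infty)$ \emph{admissible} if $|\ln\omega(x)-\ln\omega(y)|\le\frac12|\ln x-\ln y|$. Set
\[
\|f\|_\omega^2=\sum_ix_i\,\omega(x_i)^2f_i^2 .
\]
An extra subscript $>X$ or $\le X$ restricts the sum to those $x_i$. For $s>0$ put
\[
p_i=\frac1{x_i^2+s^2},\qquad \hat f(s)=\sum_ip_ix_if_i .
\]
For $s\ge1$ we have $\sum_ip_i\le C/s$. The next lemma is proved in Appendix \ref{app:K}.

\begin{lemma}\label{lem:K}
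There is an absolute constant $C_0$ such that $\|\K f\|_\omega\le C_0\|f\|_\omega$ for every admissible $\omega$. If $M_if_i+(\K f)_i=r_i$ and $M_i\ge2C_0$ for $x_i>X$, then
\begin{equation}\label{tail}
\|Mf\|_{\omega,>X}\le2\|r\|_{\omega,>X}+2C_0\|f\|_{\omega,\le X}.
\end{equation}
Moreover, every real sequence $f$ satisfies
\begin{align}
\sum_ip_ix_if_i(\K f)_i&\ge\hat f(s)^2-\sum_ip_if_i^2,\label{vir}\\
\sum_ip_i(\K f)_i&=2\hat f(s)\sum_ip_i+\sum_ip_i\big(c_i-x_i^{-1}-2x_ip_i\big)f_i.\label{lin}
\end{align}
\end{lemma}

\subsection{Bounds independent of the cutoff}

\begin{lemma}\label{lem:apriori}
For $\Delta$ in a compact subset of $(0,\infty)$ and all $X\ge2$,
\[
\sum_ix_iw_i^2\le C,\qquad \N_L\le C,\qquad \sum_{x_i>X}q_i\le C(\ln X)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Multiply \eqref{weq} by $p_ix_iw_i$ with $s=1$, sum, and use \eqref{vir}. Since $x_im_i\ge-C$, $x_i\rho_i\le C$ and $w_i\ge0$, we get
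\[
\sum_ip_i\big(\tfrac12w_i^3-Cw_i^2-Cw_i\big)\le0 .
\]
Every bracket is bounded below, and $\sum_ip_i\le C$. Hence each $w_i$ is bounded by a constant depending only on $i$.

Let $\ell(x)=\ln(e^2+x)$, so that $1/\ell$ is admissible. Fix $X_0$ such that $m_i\ge\max(2C_0,\ell(x_i))$ for $x_i>X_0$. Apply \eqref{tail} to \eqref{weq} with $\omega=1/\ell$. The sum $\sum_i1/(x_i\ell(x_i)^2)$ is bounded, so $\|\rho\|_{1/\ell}\le C$, and we obtain $\|w\|_1\le C$.

Next apply \eqref{tail} to \eqref{qeq} with $\omega=1$, using $0\le q_i\le\frac12$ for $x_i\le X_0$. This gives $\|q\|_\ell\le C$. The last two claims follow from the Cauchy--Schwarz inequality.
\end{proof}

\section{Removing the cutoff}\label{sec:limit}

Fix $a$ and write $t=\ln\Delta$, so that $\partial_tw_i=2q_i$. We let $t$ vary in a compact interval.

\subsection{Overlaps between different cutoffs}

Label a configuration by the finite set of levels on which it differs from the Fermi sea. All ground states then lie in one Hilbert space, with the levels beyond $L$ frozen as in the sea.

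Consider the finite-dimensional subspace in which only levels with $|x_i|\le X$ are excited. By Lemma \ref{lem:apriori}, the weight of $\Psi$ outside it is at most $C(\ln X)^{-1/2}$. So the ground states form a precompact family. Fix $X$ so that this weight is at most $\frac12$. Since the Fermi sea has the largest amplitude, that amplitude is bounded below. All amplitudes are nonnegative, so any two ground states satisfy
\begin{equation}\label{overlap}
\langle\Psi',\Psi\rangle\ge c>0 .
\end{equation}

Let $\Psi$ belong to $(L,t)$ and $\Psi'$ to $(L',t')$, with $i<L\le L'$, and let $n_i=b_i^\dagger b_i$. We apply the charge $h_i'$ of the larger system to $\Psi$. Separating the cases $n_i=0$ and $n_i=1$ in its diagonal part gives
\[
(h_i'-U_i')\Psi=w_i\Psi-(m_i'-m_i)n_i\Psi
+\sum_{L<|k|\le L'}\frac{b_i^\dagger b_k+b_k^\dagger b_i}{x_i-x_k}\,\Psi .
\]
The terms of the last sum are mutually orthogonal, because each excites a different frozen level. Taking the inner product with $\Psi'$,
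\begin{equation}\label{compare}
\big|(w_i'-w_i)\langle\Psi',\Psi\rangle+(m_i'-m_i)\langle\Psi',n_i\Psi\rangle\big|\le\sqrt{2/(L-i)} .
\end{equation}
For $t=t'$ we have $m_i'-m_i\to0$ as $L,L'\to\infty$. By \eqref{overlap}, $w_i$ therefore converges to a limit $w_i^\infty(t)$. The convergence is locally uniform, since $0\le\partial_tw_i\le1$.

\subsection{Convergence of the number of excited pairs}

Let $\mathcal S(t)$ be the set of limits of ground states along sequences $L_j\to\infty$, $t_j\to t$. It is nonempty by precompactness. If $\Psi_j\in\mathcal S(t_j)$ and $t_j\to t$, a diagonal argument gives a subsequence converging to an element of $\mathcal S(t)$. In the limit, \eqref{compare} reads
\[
\big(w_i^\infty(t')-w_i^\infty(t)\big)\langle\Psi',\Psi\rangle=2(t'-t)\langle\Psi',n_i\Psi\rangle
\qquad\big(\Psi\in\mathcal S(t),\ \Psi'\in\mathcal S(t')\big).
\]

We claim that $w_i^\infty$ is differentiable at every $t$. Its difference quotients are bounded. Suppose they converge to $2\gamma_1$ along one sequence $t'\to t$ and to $2\gamma_2$ along another. Extracting limits of the corresponding vectors $\Psi'$, we find $\Psi_1,\Psi_2\in\mathcal S(t)$ with
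\[
\gamma_j\langle\Psi_j,\Psi\rangle=\langle\Psi_j,n_i\Psi\rangle\qquad\text{for all }\Psi\in\mathcal S(t),\ j=1,2 .
\]
Hence $\gamma_1\langle\Psi_1,\Psi_2\rangle=\langle\Psi_1,n_i\Psi_2\rangle=\gamma_2\langle\Psi_1,\Psi_2\rangle$. By \eqref{overlap}, $\gamma_1=\gamma_2$, which proves the claim.

Now consider
\[
G_L(t)=\int_0^t\N_L\,dt'=\frac12\sum_i\big(w_i(t)-w_i(0)\big).
\]
By Lemma \ref{lem:apriori}, the terms with $x_i>X$ sum to a function with Lipschitz constant at most $C(\ln X)^{-1/2}$. So $G_L$ converges to a function $G$, and $G$ is differentiable everywhere. Each $G_L$ is convex by Lemma \ref{lem:mono}(iii).

When differentiable convex functions converge to a differentiable function, their derivatives converge locally uniformly \cite[Theorem 25.7]{Roc}. Thus $\N_L\to\N=G'$ locally uniformly, and $\N$ is continuous and nondecreasing in $\Delta$. Lemma \ref{lem:red} and dominated convergence in $a$ complete the proof of Theorem \ref{thm1}.

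\section{Small grains}\label{sec:small}

Let $\lambda=\ln(1/\Delta)$ be large, and put $\ell(x)=\lambda+\ln2x$ and $\ell_i=\ell(x_i)$. Both $\ell$ and $1/\ell$ are admissible. We have $m_i\ge\max(2C_0,\ell_i)$ for every $i$, and $\sum_i1/(x_i\ell_i^k)\le C\lambda^{1-k}$ for $k=2,3,4$.

We can now apply \eqref{tail} with no inner region. Using it first for \eqref{weq} with $\omega=1/\ell$, and then for \eqref{qeq} with $\omega=1$, gives
\[
\|w\|_1\le C\lambda^{-1/2},\qquad \|q\|_\ell\le C\lambda^{-1/2}.
\]
Solving \eqref{weq} and \eqref{qeq} for their diagonal terms,
\[
\N_L=\sum_i\frac{\rho_i-(\K w)_i}{(m_i+w_i)(m_i+2w_i)}-\sum_i\frac{(\K q)_i}{m_i+2w_i}.
\]
By Lemma \ref{lem:K} and the Cauchy--Schwarz inequality, the terms containing $\K$ are bounded by
\[
C\big(\|w\|_1+\|q\|_\ell\big)\Big(\sum_i\frac1{x_i\ell_i^4}\Big)^{1/2}\le C\lambda^{-2}.
\]
In the remaining sum, the indices $i>L/2$ contribute $O(\lambda^{-2})$. For $i\le L/2$ we have $m_i=2\ell_i+O(1)$ and $w_i=O(1)$. With \eqref{coef} this gives
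\[
\N_L=\sum_{i\le L/2}\frac1{4x_i\ell_i^2}+O(\lambda^{-2})
=\frac1{4\lambda}-\frac1{4(\lambda+\ln L)}+O(\lambda^{-2}).
\]
Letting $L\to\infty$ and integrating over $a$ proves the first formula of Theorem \ref{thm2}.

\section{Large grains}\label{sec:large}

In this section $\Delta\to\infty$, with any $L\ge\Delta^3$ and any $a$ in a bounded interval. We prove
\begin{equation}\label{goal}
\N_L=\frac\Delta2-\Big(a-\frac12\Big)+o(1),
\end{equation}
uniformly in $L$ and $a$. The second formula of Theorem \ref{thm2} then follows by letting $L\to\infty$ and integrating over $a$.

\subsection{The mean-field solution}

Put $E(x)=\sqrt{x^2+D^2}$ and $E_k=E(x_k)$, where $D>0$ solves the gap equation $\sum_k1/E_k=\beta$. The midpoint rule gives $\beta=\ln(2L/D)-(a-\frac12)/D+O(D^{-2})$, and hence
\begin{equation}\label{mf}
D=\Delta-\Big(a-\frac12\Big)+o(1),\qquad
\sum_i\frac12\Big(1-\frac{x_i}{E_i}\Big)=\frac\Delta2-\Big(a-\frac12\Big)+o(1).
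\end{equation}
So \eqref{goal} says that fluctuations change $\N_L$ only by $o(1)$.

The classical counterpart of $u$, familiar from the large-size limit of the model \cite{Ric77,RSD}, is
\[
v(x)=\sum_k\frac{x}{E_k\,(E(x)+E_k)} .
\]
To find the equation it satisfies, let $k$ run over both signs and put
\[
\Gamma(x)=\sum_k\frac1{2E_k(x-x_k)},\qquad \Theta(x)=\sum_k\frac1{2(x-x_k)} .
\]
Then $v=E\Gamma-\Theta$, so $v^2+2v\Theta=E^2\Gamma^2-\Theta^2$ is a rational function. Its only poles are simple ones at the $x_k$, with residues $v(x_k)$, and it tends to $\beta^2$ at infinity. Therefore
\[
v(x)^2+\sum_k\frac{v(x)-v(x_k)}{x-x_k}=\beta^2 .
\]
At $x=x_i$, with $v_i=v(x_i)$, this is
\begin{equation}\label{veq}
v_i^2+c_iv_i+(\K v)_i=\beta^2-v'(x_i).
\end{equation}
Direct differentiation gives $\partial_Dv=(x/E)\,\partial_D\beta$, that is, $\partial_\beta v=x/E$.

Let $\ell_i=\ln(1+x_i/D)$ in this section. Comparing the sum for $v$ with an integral gives
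\[
\ell_i/C\le v_i\le C\ell_i,\qquad 0<v'(x_i)\le C/E_i .
\]
For $\xi>0$, Riemann sums give $v(D\xi)\to\arsinh\xi$ and $Dv'(D\xi)\to(1+\xi^2)^{-1/2}$, locally uniformly.

Define
\[
\delta_i=u_i-v_i,\qquad \eta_i=\partial_\beta\delta_i=\nu_i-x_i/E_i .
\]
By \eqref{mf}, it remains to show that $\sum_i\eta_i\to0$. Subtracting \eqref{veq} from \eqref{ueq} and differentiating in $\beta$,
\begin{align}
(u_i+v_i+c_i)\delta_i+(\K\delta)_i&=v'(x_i),\label{deq}\\
(2u_i+c_i)\eta_i+(\K\eta)_i&=\frac{D^2}{E_i^3}-\frac{2x_i}{E_i}\delta_i.\label{eeq}
\end{align}

\subsection{Stability}

The diagonal terms in \eqref{deq} and \eqref{eeq} need not be positive for $x_i\lesssim\sqrt D$. In that region we use monotonicity instead.

\begin{lemma}\label{lem:stab}
Let $f=y-y^0$, where $0\le y_1\le\dots\le y_L$ and $0\le y_i^0\le Cx_i/D$. Suppose that $(M_i+c_i)f_i+(\K f)_i=r_i$, where $M_i\ge0$ for all $i$ and $M_i\ge\ell_i/C$ for $x_i\ge C\sqrt D$. Suppose also that $\sum_ip_ix_ir_i^2/\ell_i\le C/(sD)$ for $1\le s\le D$. Then, for large $D$,
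\begin{equation}\label{stab}
\max_{x_i\le\sqrt D}|f_i|\le\frac{C'}{\sqrt D},\qquad
\hat f(s)^2+\sum_ip_ix_i\ell_if_i^2\le\frac{C'}{sD}\quad(1\le s\le D).
\end{equation}
\end{lemma}

\begin{proof}
Multiply the equation by $p_ix_if_i$, sum, and use \eqref{vir}:
\[
\hat f(s)^2+\sum_ip_i\big(x_iM_i+x_ic_i-1\big)f_i^2\le\sum_ip_ix_if_ir_i .
\]
There is a constant $R_0\ge1$ such that the bracket is at least $x_i\ell_i/(2C)$ for $x_i\ge R_0\sqrt D$. For smaller $x_i$ the bracket is bounded below and $x_i\ell_i\le R_0^2$. Let $b$ be the maximum of $|f_i|$ over $x_i\le R_0\sqrt D$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{pre}
\hat f(s)^2+\sum_ip_ix_i\ell_if_i^2\le\frac{C_1}s\Big(b^2+\frac1D\Big).
\end{equation}

Take $s=R\sqrt D$ with a constant $R\ge R_0$, and keep on the left only the terms with $s\le x_i\le2s$. For these, $p_ix_i\ell_i\ge1/(10D)$. Since $y$ is nondecreasing, they also satisfy $f_i\ge b-3Cs/D$. Hence
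\[
R^2\Big(b-\frac{3CR}{\sqrt D}\Big)_+^2\le C_2\Big(b^2+\frac1D\Big),
\]
with $C_2$ independent of $R$. Choose $R^2\ge8C_2$. Then either $b\le6CR/\sqrt D$ or $b^2\le1/D$. Inserting this in \eqref{pre} proves the lemma.
\end{proof}

The lemma applies to \eqref{deq} with $y=u$, $y^0=v$ and $M=u+v$. The monotonicity comes from Lemma \ref{lem:mono}. The source term satisfies the hypothesis because $x_i/\ell_i\le CE_i$ and $\sum_ip_i/E_i\le C/(sD)$.

To apply it to \eqref{eeq}, we need a lower bound on $u$. Let $\sqrt D\le x_i\le D$ and take $s=x_i$ in \eqref{stab}. Some $x_j\in[x_i/2,x_i]$ then has $|\delta_j|\le C/x_i$, while $v_j\ge x_i/(CD)$. If $x_i/\sqrt D$ exceeds a suitable constant, this gives $u_i\ge u_j\ge v_j/2\ge\ell_i/C$. For $x_i>D$ the bound $u_i\ge\ell_i/C$ follows from monotonicity together with $u_i\ge U_i$ and \eqref{coef}.

The right side of \eqref{eeq} is at most $1/E_i+C\ell_i|\delta_i|$ in modulus, so \eqref{stab} for $\delta$ supplies the last hypothesis. The lemma thus applies with $y=\nu$, $y^0=x/E$ and $M=2u$. So \eqref{stab} holds for both $f=\delta$ and $f=\eta$.

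Next we bound the tails. The weights
\[
\omega_1(x)=\min(1,x/D)^{1/2},\qquad \omega_2(x)=\frac{\omega_1(x)}{\ln(e^2\max(1,x/D))}
\]
are admissible. Fix $R$ so that the diagonal coefficients of \eqref{deq} and \eqref{eeq} exceed $\max(2C_0,\ell_i/C)$ for $x_i>RD$. Taking $s=D$ in \eqref{stab} gives $\|f\|_{\omega_1,\le RD}\le C$. We also have $\|v'\|_{\omega_2,>RD}\le C$. Apply \eqref{tail} to \eqref{deq} with $\omega_2$, and then to \eqref{eeq} with $\omega_1$. The result is
\begin{equation}\label{glob}
\sum_i\frac{x_i^2\delta_i^2}{x_i+D}\le C,\qquad
\sum_i\frac{x_i^2\eta_i^2}{x_i+D}\ln^2(2+x_i/D)\le C .
\end{equation}
Finally, \eqref{stab} gives $\sum_{s\le x_i\le2s}f_i^2\le C/s$ for $\sqrt D\le s\le D$. Summing over dyadic $s$, and using \eqref{stab} and \eqref{glob} for the remaining levels,
\begin{equation}\label{l2}
\sum_if_i^2\le CD^{-1/2},\qquad \sum_i\frac{|f_i|}{x_i}\le CD^{-1/4}\qquad(f=\delta,\eta).
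\end{equation}

\subsection{The continuum equations}

For $f=\delta,\eta$, consider the step function equal to $x_if_i$ on $((i-1)/D,\,i/D]$ and to zero beyond $L/D$. By \eqref{glob} it is bounded in $L^2(d\xi/(1+\xi))$ on $(0,\infty)$. Along a subsequence it converges weakly, and we write the limit as $\xi\bar f(\xi)$.

Multiply \eqref{deq} or \eqref{eeq} by $D^2p_i$, with $s=\kappa D$ and $\kappa>0$ fixed, and sum using \eqref{lin}. Two groups of terms vanish in the limit.
\begin{itemize}
\item By \eqref{coef} and \eqref{l2}, the terms containing $c_i$, $x_i^{-1}$ or $x_ip_i$ are $O(D^{-1/4}+D^2L^{-1}\ln L)$.
\item Replacing $u_i$ by $v_i$ in the diagonal term costs $O(\sum_i|\delta_if_i|)=O(D^{-1/2})$.
\end{itemize}
Since $D\sum_ip_i\to\pi/(2\kappa)$, the remaining terms converge to
\begin{equation}\label{cont}
\int_0^\infty\frac{(\pi\xi/\kappa)\bar f+2\arsinh(\xi)\bar f-\bar r}{\xi^2+\kappa^2}\,d\xi=0\qquad(\kappa>0).
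\end{equation}
Here $\bar r=(1+\xi^2)^{-1/2}$ for $\bar\delta$, and $\bar r=(1+\xi^2)^{-3/2}-2\xi(1+\xi^2)^{-1/2}\bar\delta$ for $\bar\eta$.

\begin{lemma}\label{lem:uniq}
If $\bar r=0$, the only real solution of \eqref{cont} with $\xi\bar f\in L^2(d\xi/(1+\xi))$ is $\bar f=0$.
\end{lemma}

\begin{proof}
Let $\mathsf H$ be the Hilbert transform on $L^2(\mathbb R)$. It is unitary and antisymmetric, and it maps $\kappa/(\xi^2+\kappa^2)$ to $\xi/(\xi^2+\kappa^2)$. The function $\phi=-2\arsinh(\xi)\bar f$ is square integrable, and we extend it evenly. Then \eqref{cont} says
\[
\int_0^\infty\frac{\xi\,(\pi\bar f-\mathsf H\phi)}{\xi^2+\kappa^2}\,d\xi=0\qquad(\kappa>0).
\]
Uniqueness of the Stieltjes transform gives $\pi\bar f=\mathsf H\phi$. So the odd extension of $\bar f$ lies in $L^2(\mathbb R)$, and $\pi\mathsf H\bar f=2\arsinh(\xi)\bar f$ for $\xi>0$.

It follows that $\int_0^\infty\xi\bar f^2d\xi<\infty$. The function $\varphi(y)=\bar f(\sqrt y)$, extended by zero to $y<0$, is therefore in $L^2(\mathbb R)$. A change of variables gives $(\mathsf H\varphi)(\xi^2)=(\mathsf H\bar f)(\xi)$. By antisymmetry,
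\[
0=\pi\int\varphi\,\mathsf H\varphi\,dy=2\int_0^\infty\arsinh(\sqrt y)\,\varphi^2\,dy ,
\]
so $\varphi=0$.
\end{proof}

Applying the lemma first to $\bar\delta$ and then to $\bar\eta$ shows that these limits are the same for every sequence of $(\Delta,L,a)$.

\subsection{Vanishing of the fluctuation correction}

We do not need to solve \eqref{cont}. It is enough that $\bar\delta$ depends on $x$ and $D$ only through $x/D$. Introduce the smoothly truncated sum
\[
T_X(f)=\frac2\pi\sum_if_i\arctan\frac X{x_i}=\frac2\pi\int_0^X\hat f(s)\,ds .
\]
By \eqref{l2}, the range $s\le1$ contributes $o(1)$. Put $s=\kappa D$ in the rest. The integrand $D\hat f(\kappa D)$ is at most $C\kappa^{-1/2}$ for $\kappa\le1$ by \eqref{stab}, and it is bounded for $\kappa\ge1$ by \eqref{glob}. If $X/D\to R$, dominated convergence gives
\[
T_X(f)\to\tau_f(R)=\frac2\pi\int_0^Rd\kappa\int_0^\infty\frac{\xi\bar f}{\xi^2+\kappa^2}\,d\xi .
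\]
We have $1-\frac2\pi\arctan(X/x)\le\min(1,x/X)$. So \eqref{glob} and the Cauchy--Schwarz inequality give
\begin{equation}\label{trunc}
\Big|\sum_i\eta_i-T_X(\eta)\Big|\le C\big(\ln(X/D)\big)^{-1/2}\qquad(X\ge2D).
\end{equation}
It follows that $\sum_i\eta_i$ converges to a constant $\gamma=\lim_{R\to\infty}\tau_\eta(R)$, the same for every sequence.

To find $\gamma$, take $L\ge(e\Delta)^3$ and $X=RD$. Keep $L$ and $X$ fixed, and integrate \eqref{trunc} over the unit interval of $\beta$ on which $\Delta$ grows by a factor $e$. Since $T_X(\eta)=\partial_\beta T_X(\delta)$, the limit $\Delta\to\infty$ gives
\[
\big|\gamma-\tau_\delta(R)+\tau_\delta(R/e)\big|\le C(\ln R)^{-1/2}.
\]
On the other hand,
\[
\tau_\delta(R)-\tau_\delta(R/e)=\frac2\pi\int_{R/e}^R\frac{d\kappa}\kappa\int_0^\infty\frac{\kappa}{\xi^2+\kappa^2}\,\xi\bar\delta\,d\xi .
\]
As $\kappa\to\infty$, the kernel $\kappa/(\xi^2+\kappa^2)$ stays bounded in $L^2((1+\xi)d\xi)$ and tends weakly to zero. The right side therefore tends to zero as $R\to\infty$, and $\gamma=0$. This proves \eqref{goal} and completes the proof of Theorem \ref{thm2}.

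\section{Conclusion}\label{sec:concl}

For equally spaced levels at half filling, the parity parameters and spin gaps of the Richardson model have a scaling limit that depends only on $\Delta/d$. The limit is continuous and interpolates between the two laws of Matveev and Larkin. The quadratic equations supply the bounds that survive removal of the cutoff, and positivity of the ground state makes the limit unique.

The results concern the lowest state of each spin sector. Higher states are not positive, so the argument of Section \ref{sec:limit} does not apply to them. Randomly spaced levels are not covered either, since we use reflection symmetry and a minimal distance between levels. We also leave open whether the functions $F_S$ are real analytic.

\appendix

\section{Properties of the Cauchy kernel}\label{app:K}

We prove Lemma \ref{lem:K}. Write $\omega_i=\omega(x_i)$ and $x_l/x_i=e^t$. Conjugating $\K$ by $\sqrt{x_i}\,\omega_i$ gives the off-diagonal entries
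\[
\frac{\omega_i/\omega_l}{\sqrt{x_ix_l}\,\sinh t},\qquad\text{while}\qquad
\frac1{l-i}=\frac1{2\sqrt{x_ix_l}\,\sinh(t/2)} .
\]
Admissibility gives $|\omega_i/\omega_l-1|\le e^{|t|/2}-1$. The two entries therefore differ by at most
\[
\frac{(e^{|t|/2}-1)+(\cosh(t/2)-1)}{\sqrt{x_ix_l}\,\sinh|t|}
\le\frac{Ce^{-|t|/2}}{\sqrt{x_ix_l}}=\frac C{\max(x_i,x_l)}\le\frac{2C}{\max(i,l)} .
\]
The matrices $1/(l-i)$, with zero diagonal, and $1/\max(i,l)$ have norms at most $\pi$ and $4$ on $\ell^2$ \cite{HLP}. This proves the bound on $\K$.

For \eqref{tail}, the equation gives
\[
\|Mf\|_{\omega,>X}\le\|r\|_{\omega,>X}+C_0\|f\|_{\omega,\le X}+C_0\|f\|_{\omega,>X},
\]
and the last term is at most $\frac12\|Mf\|_{\omega,>X}$.

Both \eqref{vir} and \eqref{lin} follow from $p_i-p_l=p_ip_l(x_l^2-x_i^2)$. Symmetrizing in $i$ and $l$,
\[
\sum_ip_ix_if_i(\K f)_i=\sum_{i\ne l}p_ip_l\,x_if_i\,x_lf_l=\hat f(s)^2-\sum_ip_i^2x_i^2f_i^2 ,
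\]
which gives \eqref{vir} because $p_ix_i^2\le1$. For \eqref{lin}, the coefficient of $f_l$ on the left is
\[
\sum_{i\ne l}\frac{2x_lp_i}{x_l^2-x_i^2}
=p_l\sum_{i\ne l}\Big(2x_lp_i+\frac{2x_l}{x_l^2-x_i^2}\Big)
=p_l\Big(2x_l\sum_ip_i-2x_lp_l+c_l-\frac1{x_l}\Big).
\]

\section{Reduction to symmetric systems}\label{app:red}

We prove Lemma \ref{lem:red}. All energies in this appendix refer to $\tilde H$.

\subsection{Reflection positivity}

For $y\in\mathbb R^L$, let $e(y)$ be the ground state energy of $L$ pairs in the levels $\pm y_1,\dots,\pm y_L$. We claim that on the levels $y_1,\dots,y_L,-z_1,\dots,-z_L$, with any number of pairs,
\begin{equation}\label{RP}
\tilde H\ge\tfrac12\big(e(y)+e(z)\big).
\end{equation}
The argument is that of Kennedy, Lieb and Shastry \cite{KLS}. After particle--hole conjugation of the second group of levels,
\[
\tilde H=\tilde H(y)\otimes1+1\otimes\tilde H(z)-g\big(B\otimes B+B^T\otimes B^T\big).
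\]
Regard a real normalized state as a matrix $\Phi$, and put $\Phi_1=(\Phi\Phi^T)^{1/2}$ and $\Phi_2=(\Phi^T\Phi)^{1/2}$. The singular value decomposition and the inequality $2st\le s^2+t^2$ give
\[
2\tr\big(\Phi^TB\Phi B^T\big)\le\tr\big(\Phi_1B\Phi_1B^T\big)+\tr\big(\Phi_2B\Phi_2B^T\big).
\]
So the energy of $\Phi$ is at least the mean of the energies of $\Phi_1$ on the levels $\pm y$ and of $\Phi_2$ on the levels $\pm z$. If $\Phi$ has a definite number of pairs, then $\Phi_1$ and $\Phi_2$ commute with the pair number of one group. They therefore describe states with $L$ pairs, which proves \eqref{RP}.

The function $e(y)$ is concave and is even in each $y_j$. It is thus nonincreasing in each $|y_j|$.

\subsection{Position of the blocked levels}

Suppose two levels $x<x'$ are blocked. Putting a pair in $x$ and emptying $x'$ gives a trial state whose energy is lower by $x'-x+g$. So the lowest state of spin $S$ has exactly $2S$ blocked levels, and a ground state has at most one.

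Now let $N=\Omega$ and $L=\Omega/2-S$. Write the $2L$ unblocked levels as $y_1>\dots>y_L>-z_L>\dots>-z_1$. Counting levels from either end of the band shows that $|y_j|,|z_j|\le(\Omega+1)/2-j$. Equality holds for all $j$ when the central $2S$ levels are blocked. By \eqref{RP} and the monotonicity of $e$, the lowest energy with spin $S$ is therefore
\begin{equation}\label{central}
e_{\Omega/2-S}\big(S+\tfrac12\big).
\end{equation}

\subsection{Levels at the band edge}

Let $\Delta$ stay in a compact subset of $(0,\infty)$. Add a fixed number $r$ of levels with $|x|\ge L/2$ to a symmetric system, together with one pair for each negative extra level. We claim that the ground state energy becomes
\begin{equation}\label{edge}
e_L(a)-\sum_{\rm extra}|x|+O(g).
\end{equation}
The upper bound is given by the product state in which the negative extra levels are filled and the positive ones are empty. Let $\Pi$ project on this configuration of the extra levels.

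For the lower bound, write $V=X^2+Y^2$ with $X=(B+B^\dagger)/2$ and $Y=(B-B^\dagger)/2i$. Split $X=X_0+X_1$ into the original and extra levels. We have $\|X_1\|\le r/2$ and $\Pi X_1\Pi=0$, so for every $\epsilon>0$
\[
2X_0X_1\le\epsilon X_0^2+\frac{r^2}\epsilon(1-\Pi).
\]
The same holds for $Y$. With $V_0=X_0^2+Y_0^2$, it follows that
\[
V\le(1+\epsilon)V_0+\frac{2r^2}\epsilon(1-\Pi)+\frac{r^2}2 .
\]
The kinetic energy of the extra levels is at least $-\sum|x|+L(1-\Pi)$. Choosing $\epsilon=2r^2g/L$ cancels the terms with $1-\Pi$. By \eqref{RP}, the energy is then at least $e_L(a)-\sum|x|-gr^2/2$, with $e_L(a)$ evaluated at the coupling $g(1+\epsilon)$.

This change of coupling moves $\beta$ by $O(1/L)$. To bound its effect, use $\tilde H=-g\sum_kx_kh_k+\text{const}$ to compare $\Psi$ with $\Psi_F$. This gives $e_L=-2\sum_ix_i-gL-2g\sum_ix_iw_i$. Hence, by Lemma \ref{lem:apriori},
\[
-g\,\partial_ge_L=g\langle\Psi,V\Psi\rangle=gL+2g\sum_ix_iw_i+4\sum_ix_iq_i\le CL .
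\]
So $e_L$ changes by $O(\epsilon L)=O(g)$, which proves \eqref{edge}.

\subsection{The three observables}

By symmetry, the energies with $\Omega-1$ and $\Omega+1$ electrons are equal. With $\Omega-1$ electrons we have $\sum_j\sigma_j=1$, so shifting all levels up by $\frac12$ lowers the energy by $\frac12$. Integrating \eqref{HF} gives
\[
e_L\big(S+\tfrac12\big)-e_L\big(\tfrac12\big)=-2LS+F_{S,L}.
\]

\emph{Odd $\Omega=2L+1$.} By \eqref{central}, the energy with $\Omega$ electrons is $e_L(1)$. With $\Omega-1$ electrons no level is blocked. After the shift, the levels form the symmetric system with $a=\frac12$, plus one extra level at $L+\frac12$. By \eqref{edge} the unshifted energy is $e_L(\frac12)-L+O(g)$. Hence $\Delta_P=F_{1/2,L}+O(g)$.

\emph{Even $\Omega=2L$.} The energy with $\Omega$ electrons is $e_L(\frac12)$. With $\Omega-1$ electrons it is $\E'+\frac12$, where $\E'$ is the lowest energy of $2L-1$ electrons in the levels $-L+1,\dots,L$. Leaving the level $L$ empty gives $\E'\le e_{L-1}(1)-L$. Adding a filled level at $-L$ and using \eqref{central} gives $e_L(1)\le\E'-L$. By \eqref{edge}, $e_L(1)=e_{L-1}(1)-2L+O(g)$. So $\E'=e_L(1)+L+O(g)$, and $\tilde\Delta_P=\frac12+F_{1/2,L}+O(g)$.

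\emph{Spin gaps.} Let $L=\Omega/2-S$. By \eqref{central}, $\Delta_S=e_L(S+\frac12)-e_{L+S}(\frac12)$. By \eqref{edge}, $e_{L+S}(\frac12)=e_L(\frac12)-2LS-S^2+O(g)$. Hence $\Delta_S=S^2+F_{S,L}+O(g)$.

\end{document}
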